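\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\REV}{\textsc{Rev}}
\newcommand{\SEQ}{\textsc{SeqRev}}
\newcommand{\PROF}{\textsc{Profit}}
\newcommand{\KER}{\textsc{Kernel}}

\begin{document}
\title{Simple and Approximately Optimal Mechanisms\\ for Buyers with Multiplicative Complements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a seller with $m$ items and $n$ buyers whose values for complementary items are \emph{products} of independent private quantities, such as the value of a base good times the boost it receives from an add-on. The model allows substitutes as well. For hyperedges of bounded size, it contains both the independent hyperedges of Eden et al.~[2016] and the proportional complementarities of Cai et al.~[2019].

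We show that posting prices to one buyer at a time gives an $O_k(\log\log H)$-approximation to the optimal revenue of randomized, Bayesian incentive compatible mechanisms. Here $k$ bounds the order of the interactions and $H$ is the range of a single private quantity. The ratio does not depend on $n$ or $m$. It is tight in $H$: with one buyer, two items and one private boost, every deterministic mechanism can lose a factor $\Omega(\log\log H)$. The proof replaces the core--tail decomposition by a decomposition of higher order, which rests on an entropy inequality.
\end{abstract}

\section{Introduction}

A seller with several items cannot expect the optimal mechanism to be simple. If a buyer's values are correlated, lotteries can earn infinitely more than any deterministic pricing~\cite{BCKW,HN}. Independence changes the picture. For additive and subadditive buyers with independent items, simple mechanisms earn a constant fraction of the optimal revenue~\cite{BILW,RW,Yao,CZ,CCW}.

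Two papers extend this theory to a single buyer with complements. Eden et al.~\cite{EFFTW} give each combination of items its own independent bonus, and ask what can be done with several buyers. Cai et al.~\cite{CDGM} point out that a bonus should depend on the values of the items involved. They let one item raise the value of another by a \emph{publicly known} proportion, and propose private proportions as a direction for future work. In both models the private quantities are added or maximized, but never multiplied. The value therefore remains subadditive in the independent variables, as in the complement-free setting.

\paragraph{Multiplicative Complements.}
Suppose a word processor is worth $x_1$ to a buyer, and a spreadsheet makes it more useful by a proportion $x_2$ that only she knows. The pair is then worth $x_1+x_1x_2$. In a larger catalogue the same $x_1$ enters many such products, so the bonuses of different combinations are strongly correlated. Some combinations also compete for the buyer's time, which creates substitutes.

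We model this by letting the value of a bundle be a maximum of multilinear polynomials, with nonnegative coefficients, in independent private \emph{factors}. Each monomial requires at most $k$ items and multiplies at most $k$ factors. Section~\ref{sec:prelim} has the formal definition.

\paragraph{Main Result.}
Suppose the nonzero values of each single factor are within a ratio $H$ of one another. Our main result (Theorem~\ref{thm:main}) is that, for any number of buyers, a deterministic and dominant-strategy truthful sequential pricing is an $O_k(\log\log H)$-approximation to the optimal Bayesian revenue. If each factor takes at most $N$ values, the ratio is also $O_k(\log N)$. We assume no regularity, and place no restriction on the coefficients or on the number of monomials that share an item.

Both bounds are tight for every fixed $k\ge2$ (Theorem~\ref{thm:lower}). The lower bound uses only the two-item example above. Thus one private proportion is enough to rule out any constant approximation by deterministic mechanisms or by menus of bounded size.

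The proof also covers \emph{arbitrary} MPH-$k$ valuations over independent items with $N$ types per item. There the ratio is $O_k(N^k\log N)$, again independently of $n$ and $m$ (Theorem~\ref{thm:tastes}).

\paragraph{Our Techniques.}
The core--tail decomposition~\cite{LY,BILW} says that a buyer's value is either typical or is explained by one unusually large variable. With products, several variables may be large together, and each of them rescales many monomials.

Our main technical contribution (Section~\ref{sec:kernel}) shows that, up to a negligible amount of welfare, every type has a \emph{kernel} of at most $k$ factors. The product of the kernel divides nearly all of the buyer's value, and the quotient is typical. The reason is that a large value which survives the deletion of any one further factor also survives the deletion of a random set of them. By an entropy inequality, such a value is much rarer than its slightly weakened versions.

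Given the kernel, the buyer is essentially single-dimensional, and the seller only has to guess a quantile of the quotient. Welfare exceeds revenue by a factor polylogarithmic in $H$, so only $O_k(\log\log H)$ quantiles matter. To handle many buyers, we prove all of this for a seller who has production costs and a random stock. A separation argument then chooses costs under which the items rarely run out.

\subsection{Related Work}

\paragraph{Multi-Dimensional Auction Design.}
Sequential pricing gives a constant approximation for XOS buyers over independent items~\cite{CZ}, and an $O(\log\log m)$-approximation for subadditive buyers~\cite{DKL}. Simultaneous auctions give a constant for the latter~\cite{CCW}. A common \emph{additive} base value preserves constant approximations for unit-demand buyers~\cite{CMS}. Our lower bound shows that a common \emph{multiplier} behaves differently.

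We borrow several ideas. Discounting prices to absorb a change in the valuation is used in~\cite{RW}. Decoupling buyers through ex ante constraints follows~\cite{Alaei,CM}. Giving away a random set of items is from~\cite{CDGM}. Studying a polynomial through the coefficients of its partial monomials is in the spirit of Kim and Vu~\cite{KV}, and Lemma~\ref{lem:entropy} is a form of Shearer's inequality~\cite{CFGS}. The lower bound adapts the constructions of~\cite{BCKW,HN}, which assign different directions to different scales; see also~\cite{PSW}. What is new there is that a product of two independent variables can produce this structure.

\paragraph{Agents with Complements.}
Hypergraph valuations and the MPH hierarchy were introduced for welfare maximization~\cite{ABDR,FFIILS}, and posted prices give an $O(k)$-approximation to welfare for MPH-$k$ buyers~\cite{FGL}. For revenue from one buyer, Eden et al.~\cite{EFFTW} obtain $\Theta(d)$, where $d$ is the largest number of hyperedges containing an item. Cai et al.~\cite{CDGM} obtain $O(\min\{d,k\})$ for the analogous parameters of their model. Zhong~\cite{Zhong} studies exactly optimal menus under a known complementarity premium. We know of no earlier approximation guarantee of this kind for products of private variables.

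\subsection{Discussion and Future Work}

We determine how the approximation ratio depends on the distributions, but not how it depends on $k$: our constants are large and are not optimized. For one buyer in the two linear models, the bounds of~\cite{EFFTW,CDGM} do not involve $H$ and remain stronger. Our theorem treats the many-buyer question of~\cite{EFFTW} for hyperedges of bounded size and arbitrary degree, and says nothing about unbounded size. We do not address the computation of prices. Finally, our lower bound uses irregular distributions, and we do not know whether regular factors admit a constant ratio.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Buyer Valuations.}
Let $M$ be the set of items. A buyer has a finite set $F$ of \emph{factors}. Factor $f$ has a private value $x_f\ge0$ and a nonempty \emph{home} $I(f)\subseteq M$. For $A\subseteq F$, write $x^A=\prod_{f\in A}x_f$ and $I(A)=\bigcup_{f\in A}I(f)$. An \emph{activity} $e$ consists of a nonempty set of items $T_e$ and a set of factors $F_e$ with $I(F_e)\subseteq T_e$. The valuation is
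\begin{equation}\label{eq:val}
v(S)=\max_{\ell}\sum_{e:\,T_e\subseteq S}w^\ell_e\,x^{F_e},
\end{equation}
where $\ell$ ranges over finitely many \emph{clauses} and the weights $w^\ell_e\ge0$ are public. It has \emph{order} $k\ge2$ if $|T_e|\le k$ and $|F_e|\le k$ for all $e$, and at most $k$ factors share any one home.

The model of~\cite{EFFTW} has one factor and one activity for each hyperedge, and one clause for each feasible set. The model of~\cite{CDGM} has one factor for each item and one factor in each activity. Making its proportions private and independent adds a second factor to an activity.

For $G\subseteq F$, let $v^{-G}$ be~\eqref{eq:val} with all activities that use a factor of $G$ deleted. We write $v^{-f}$ for $v^{-\{f\}}$.

\paragraph{Value Distributions.}
All factors of all buyers are independent and have finite support. Different buyers may have different activities, weights and distributions. Let $\Delta\ge1$ be such that the nonzero values of each single factor lie in at most $\Delta$ intervals of the form $[2^a,2^{a+1})$, $a\in\mathbb Z$. In the notation of the introduction, we may take $\Delta\le\min\{N,\,2+\log_2H\}$.

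\paragraph{Truthful Mechanisms.}
Buyers are quasilinear and risk neutral. $\REV$ is the optimal revenue over randomized, Bayesian incentive compatible, interim individually rational mechanisms. A \emph{menu} is a finite list of options $(X,p)$, where $X$ is a lottery over bundles and $p$ is a price. It always includes $(\emptyset,0)$, and ties are broken by a fixed rule. Set functions extend to lotteries by taking expectations.

\paragraph{Simple Mechanisms.}
A \emph{simple menu} is either an item pricing or a \emph{kernel pricing}. A kernel pricing specifies a set of free items, an additive size for bundles, and a list of offers. An offer consists of a set $I$ of at most $k$ other items, an allowance and a price. The buyer may accept one offer. She then takes any bundle of free items and items of $I$ whose size is within the allowance.

A \emph{sequential pricing} visits the buyers in a fixed order, and shows each one her own fixed simple menu, restricted to the unsold items. It is deterministic, dominant-strategy truthful and ex post individually rational. $\SEQ$ is the supremum of the revenues of such mechanisms.

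\paragraph{Costs and Availability.}
Until Section~\ref{sec:many} there is one buyer. We fix a nonnegative additive \emph{cost} $\psi$, and a random set $B$ of available items that is independent of $x$ and satisfies $\Pr[i\in B]\ge1-1/(4k)$ for every item $i$. $\PROF$ is the supremum, over simple menus restricted to $B$, of the expected payment minus the expected cost of the bundle sold.

For a nonnegative set function $u$ and $\lambda>0$, put
\[
V_\lambda(u)=\max\{u(S):\ S\subseteq M,\ u(S)\ge\lambda\psi(S)\}.
\]
This is increasing in $u$ and decreasing in $\lambda$, and $V_\lambda(su)/s$ is increasing in $s>0$. (Monotonicity is always weak.) For every bundle $S$,
\begin{equation}\label{eq:V}
u(S)\le\max\{\lambda\psi(S),V_\lambda(u)\}\le\lambda\psi(S)+V_\lambda(u),
\end{equation}
and the last bound also holds for lotteries. A reader interested only in one buyer may take $\psi=0$ and $B=M$, so that $V_\lambda(u)=u(M)$.

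\section{Our Benchmark and Main Theorem Statement}\label{sec:benchmark}

Let $L$ be the least power of two that is at least $k\Delta^k$ and at least a sufficiently large function of $k$. Then $\log L=O_k(\log(2+\Delta))$. For $0\le j\le k$ define
\[
c=4^{k+4},\quad \lambda_j=c^{j+1},\quad \Lambda=c^{2k+6},\quad
\varepsilon=\frac1{512k^3},\quad Q_k=L^{6/\varepsilon},\quad Q_{j-1}=Q_j^{10}.
\]
The letters $\sigma,t,\zeta,K$ range over integer powers of two. The \emph{upper $1/K$-quantile} of a random variable is the largest number that it equals or exceeds with probability at least $1/K$. It is strictly exceeded with probability less than $1/K$. Put
\[
z=V_\Lambda(v),\qquad W=\E[V_{\lambda_0}(v)]\ge\E[z].
\]

From now on $A$ denotes a subset of some $F_e$, possibly empty. When $A$ is clear we write $j=|A|$ and $Q=Q_j$. The \emph{link} of $A$ is the set function
\[
Y_A(S)=\max_\ell\sum_{e:\,T_e\subseteq S,\ A\subseteq F_e}w_e^\ell\,x^{F_e\setminus A}.
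\]
It depends only on $x_{-A}$, the factors outside $A$. Let $r_A$ be~\eqref{eq:val} restricted to the activities with $A\not\subseteq F_e$. Then
\begin{equation}\label{eq:split}
x^AY_A\le v\le x^AY_A+r_A,\qquad \max_{f\in A}v^{-f}\le r_A\le\sum_{f\in A}v^{-f}.
\end{equation}

\begin{definition}
Let $\tau_A(s;K)$ be the upper $1/K$-quantile of $V_{\lambda_j}(sY_A)$, and let $\tau_A=\tau_A(x^A;Q_j)$, a function of $x_A$. We call $x_A$ \emph{active} if $\tau_A>0$ and $\tau_{A'}\le\tau_A/Q_j^9$ for every $A'\subsetneq A$.
\end{definition}

The benchmark multiplies the revenue obtainable from the scalar $x^A$ by a truncated mean of the link. Define
\[
R_A(\sigma)=\sigma\Pr[x_A\text{ is active and }x^A\ge\sigma],\qquad
h_A(\sigma)=V_{\Lambda/4}(\sigma Y_A)/\sigma .
\]
Let $g_{A,K}(\sigma)$ be the upper $1/K$-quantile of $h_A(\sigma)$, and let $\bar h_A=\min\{h_A,g_{A,Q^4}\}$. The functions $h_A$, $g_{A,K}$ and $\bar h_A$ are increasing in $\sigma$. For $t\le\max R_A$, let $\sigma_{A,t}$ be the largest $\sigma$ with $R_A(\sigma)\ge t$. Sums over $t$ are restricted to this range. Our benchmark is
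\[
\KER=\sum_A\sum_t t\cdot\E\big[\bar h_A(\sigma_{A,t})\big].
\]

Section~\ref{sec:upper} bounds revenue by $\KER$, and Section~\ref{sec:extract} bounds $\KER$ by the profit of simple menus. Section~\ref{sec:many} combines these bounds to prove our main theorem.

\begin{theorem}\label{thm:main}
For any number of buyers with valuations of order $k$,
\[
\REV\le O_k\big(\log(2+\Delta)\big)\cdot\SEQ .
\]
\end{theorem}

\section{Bounding Revenue by \KER}\label{sec:upper}

Call a menu \emph{marked up} if each of its options satisfies $p\ge4\Lambda\psi(X)$. Such a menu may use all of $M$.

\begin{proposition}\label{prop:upper}
Every marked-up menu has revenue at most $16\,\KER+O_k(W/L)$. Moreover, $\E[z]\le8L\cdot\KER+2W/L$.
\end{proposition}

We start with three lemmas about active sets. Together they say that an active set usually dominates the rest of the valuation, and that few sets can do so at once.

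\begin{lemma}\label{lem:few}
Let $u=v^{-G}$ for some $G$, and let $u(S)>0$. The factors $f$ with $u^{-f}(S)\le u(S)/(k+2)$ all belong to one activity. In particular there are at most $k$ of them.
\end{lemma}
\begin{proof}
Take a clause that attains $u(S)$. For each such $f$, the activities avoiding $f$ contribute at most a $1/(k+2)$ share. So any $k+1$ or fewer of these factors occur together in an activity. No activity has $k+1$ factors.
\end{proof}

\begin{lemma}\label{lem:rest}
Fix an active $x_A$. With probability at least $1-2^k/Q^{10}$ over $x_{-A}$,
\begin{equation}\label{eq:rest}
r_A(S)\le2^k\big(\lambda_j\psi(S)/c+\tau_A/Q^9\big)\quad\text{for all }S.
\end{equation}
\end{lemma}
\begin{proof}
For $A'\subsetneq A$, restrict~\eqref{eq:val} to the activities with $F_e\cap A=A'$. The result is $x^{A'}Y'$, where $Y'$ depends only on $x_{-A}$ and is at most $Y_{A'}$ for every value of $x_{A\setminus A'}$. Hence $V_{\lambda_{|A'|}}(x^{A'}Y')\le\tau_{A'}\le\tau_A/Q^9$, except with probability $1/Q_{|A'|}\le Q^{-10}$. Apply~\eqref{eq:V}, using $\lambda_{|A'|}\le\lambda_j/c$, and sum over $A'$.
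\end{proof}

\begin{lemma}\label{lem:mass}
For each $j$ and each $K\in[Q_j,Q_j^9]$,
\[
\sum_{|A|=j}\E\big[\tau_A(x^A;K)\,\ind\{x_A\text{ active}\}\big]\le2^{k+1}KW.
\]
\end{lemma}
\begin{proof}
Let $\mathcal E_A$ be the event that $x_A$ is active, \eqref{eq:rest} holds, and $V_{\lambda_j}(x^AY_A)\ge\tau_A(x^A;K)$. Given an active $x_A$, it has probability at least $1/K-2^k/Q^{10}\ge1/(2K)$.

Fix a type $x$, and let $S$ attain $V_{\lambda_j}(v)$. If $\mathcal E_A$ holds, then $v(S)\ge\tau_A(x^A;K)\ge\tau_A>0$. By~\eqref{eq:split} and~\eqref{eq:rest}, each $f\in A$ then satisfies
\[
v^{-f}(S)\le2^k(1/c+Q^{-9})\,v(S)\le v(S)/(k+2).
\]
By Lemma~\ref{lem:few}, at most $2^k$ of the events $\mathcal E_A$ hold. Therefore $\sum_{|A|=j}\tau_A(x^A;K)\ind\{\mathcal E_A\}\le2^kV_{\lambda_0}(v)$. Take expectations.
\end{proof}

\subsection{Finding a Kernel}\label{sec:kernel}

\begin{definition}
A type $x$ with $z>0$ has \emph{kernel} $A$ if:
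\begin{enumerate}
\item[(K1)] $V_{\Lambda/c^2}(v^{-f})\le z/L$ for every $f\in A$;
\item[(K2)] $x_A$ is active;
\item[(K3)] $h_A(\sigma)=\bar h_A(\sigma)$ for every $\sigma\in(x^A/(2L),\,x^A]$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:kernel}
$\E[z\cdot\ind\{x\text{ has no kernel}\}]\le2W/L$.
\end{lemma}

The proof uses the following inequality, proved in Appendix~\ref{app:entropy}. A set is \emph{$\varepsilon$-random} if it contains each element independently with probability $\varepsilon$.

\begin{lemma}\label{lem:entropy}
Let $x$ have a finite product distribution, let $0<\varepsilon\le1/2$, and let $G$ be an independent $\varepsilon$-random set of coordinates. Let $\mathcal F$ be an event of probability $q$ that is determined by $G$ and $x_{-G}$. If $\Pr_G[\mathcal F\mid x]\ge1-\varepsilon/2$ for every $x$ in a set $\mathcal E$, then $\Pr[\mathcal E]\le4q^{1+\varepsilon/2}$.
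\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:kernel}]
\emph{Step 1: the factors that cannot be deleted.}
For $0\le a\le k+1$, put $\mu_a=\Lambda/c^{a+2}$ and $\theta_a=1/(Lc^a)$. For a type with $z>0$, let
\[
A_a=\{f:\ V_{\mu_a}(v^{-f})\le\theta_az\}.
\]
These sets decrease with $a$. If $S$ attains $z$, then~\eqref{eq:V} gives $v^{-f}(S)\le z/(k+2)$ for $f\in A_0$. By Lemma~\ref{lem:few}, $A_0$ lies in one activity and $|A_0|\le k$. So there is a least $a\le k$ with $A_a=A_{a+1}$. Call $a$ the \emph{stage} of the type, and call this set $A^*$. The type is \emph{atypical} if $z>Q_{|A^*|}\tau_{A^*}$. Steps 2--4 show that atypical types contribute at most $W/L$ to $\E[z]$.

\emph{Step 2: deleting a random set.}
Fix $a$, $\zeta$, $A$ and $x_A$. Let $\mathcal E$ be the set of $x_{-A}$ for which the type is atypical, has stage $a$, and has $A^*=A$ and $z\in[\zeta,2\zeta)$. Let $G\subseteq F\setminus A$ be $\varepsilon$-random, and let $\mathcal F_A$ be the event
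\begin{equation}\label{eq:F}
V_{\mu_a/2}(v^{-G})\ge\theta_a\zeta/2
\quad\text{and}\quad
V_{\mu_{a+1}}(v^{-(G\cup\{f\})})\le2\theta_{a+1}\zeta\ \text{ for all }f\in A.
\end{equation}
It does not depend on $x_G$. We claim that at each point of $\mathcal E$ it fails with probability at most $\varepsilon/2$. The second condition always holds there, because $A=A_{a+1}$.

For the first condition, take a bundle and a clause that attain $z$. Let $m_f$ be the share of $z$ contributed by activities containing $f$, so that $\sum_fm_f\le k$. Call $f\notin A$ \emph{heavy} if $m_f\ge1/(64k)$. There are at most $64k^2$ heavy factors.

The sum of $m_f$ over the non-heavy factors in $G$ has mean at most $\varepsilon k\le1/4$ and variance at most $\varepsilon/64$. By Chebyshev's inequality it exceeds $1/2$ with probability at most $\varepsilon/4$. If it does not, and $G$ has no heavy factor, then half of $z$ survives and the first condition holds.

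A heavy $f$ is not in $A_a$. So some bundle and clause attain $V_{\mu_a}(v^{-f})>\theta_a\zeta$ without using $f$. Given $f\in G$, Markov's inequality shows that $G$ deletes more than half of this value with probability at most $2k\varepsilon$. Otherwise the first condition again holds. The total probability of these failures is at most $64k^2\cdot\varepsilon\cdot2k\varepsilon=\varepsilon/4$. This proves the claim.

\emph{Step 3: the event $\mathcal F_A$ is rare.}
Let $q_A(x_A)$ be the probability of $\mathcal F_A$ over $x_{-A}$ and $G$. Suppose $\mathcal F_A$ holds, and let $S$ attain $V_{\mu_a/2}(v^{-G})$. By~\eqref{eq:V} and~\eqref{eq:F},
\begin{equation}\label{eq:dom}
v^{-(G\cup\{f\})}(S)\le(4/c)\,v^{-G}(S)\quad\text{for all }f\in A.
\end{equation}
Hence $x^AY_A(S)\ge(1-4k/c)\,v^{-G}(S)\ge v^{-G}(S)/2$. Since $\mu_a/4\ge\lambda_j$, this gives $V_{\lambda_j}(x^AY_A)\ge\theta_a\zeta/4$.

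If $\mathcal E$ is nonempty, then $\tau_A<2\zeta/Q\le\theta_a\zeta/4$. So $q_A(x_A)<1/Q\le1/Q_k$, and Lemma~\ref{lem:entropy} gives
\[
\Pr[\mathcal E]\le4Q_k^{-\varepsilon/2}q_A(x_A)=4L^{-3}q_A(x_A).
\]

\emph{Step 4: summing over $A$.}
Now draw $G$ as an $\varepsilon$-random subset of all of $F$. It avoids any given $A$ with probability at least $1/2$, and conditionally on that it has the law used above. For fixed $x$ and $G$, the bundle $S$ in~\eqref{eq:dom} does not depend on $A$. By Lemma~\ref{lem:few}, at most $2^k$ sets $A$ disjoint from $G$ satisfy $\mathcal F_A$. None does unless $V_{\lambda_0}(v)\ge\theta_a\zeta/2$. Thus
\[
\sum_A\E[q_A(x_A)]\le2^{k+1}\Pr[V_{\lambda_0}(v)\ge\theta_a\zeta/2].
\]
Multiply by $4L^{-3}\cdot2\zeta$ and sum over the powers of two $\zeta$. Atypical types of stage $a$ contribute at most $2^{k+6}L^{-3}W/\theta_a$ to $\E[z]$. The sum over $a\le k$ is at most $W/L$.

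\emph{Step 5: passing to a kernel.}
For a type that is not atypical, choose an inclusion-minimal $A\subseteq A^*$ with $z\le Q_{|A|}\tau_A$. Then (K1) holds because $A\subseteq A_0$. For $A'\subsetneq A$, minimality gives $Q^{10}\tau_{A'}\le Q_{|A'|}\tau_{A'}<z\le Q\tau_A$. So (K2) holds.

Given $x_A$, condition (K3) fails with probability at most $\log_2(2L)/Q^4$. Use $z\le Q\tau_A$ and Lemma~\ref{lem:mass} with $K=Q$. The types for which (K3) fails contribute at most
\[
\sum_j\log_2(2L)\,Q_j^{-4}\cdot Q_j\cdot2^{k+1}Q_jW\le W/L.\qedhere
\]
\end{proof}

\subsection{Reducing to One Dimension}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Assign one kernel to each type that has one. For a type with kernel $A$, conditions (K1), \eqref{eq:V} and~\eqref{eq:split} give, for every lottery $X$,
\begin{equation}\label{eq:err}
0\le v(X)-x^AY_A(X)\le k\big(\Lambda\psi(X)/c^2+z/L\big).
\end{equation}

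\emph{Revenue.}
Let $(X,p)$ be a type's choice from a marked-up menu. Then $v(X)\le\Lambda\psi(X)+z\le v(X)/4+z$, so $p\le2z$. By Lemma~\ref{lem:kernel}, the types with no kernel contribute at most $4W/L$.

For a type with kernel $A$, halve all prices, and let $(X',p')$ be the choice of the valuation $x^AY_A$ from the halved menu. Optimality of the two choices says
\[
v(X)-p\ge v(X')-2p',\qquad x^AY_A(X')-p'\ge x^AY_A(X)-p/2.
\]
Adding these and using~\eqref{eq:err} and $p\ge4\Lambda\psi(X)$ gives $p'\ge p/4-kz/L$. It therefore suffices to bound the expectation of $p'$ by $4\,\KER+2W/L$.

Fix $A$ and $x_{-A}$. For a real $s>0$, let $y(s)$ be the $Y_A$-value of the option that the valuation $sY_A$ chooses from the halved menu. Prices there are at least $2\Lambda$ times cost, so~\eqref{eq:V} gives
\begin{equation}\label{eq:y}
y(s)\le2V_\Lambda(sY_A)/s .
\end{equation}
The buyer's utility is convex in $s$, vanishes at $0$, and has subgradient $y(s)$. Thus $y$ is increasing, and the payment is
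\[
s\,y(s)-\int_0^sy=\int_0^{y(s)}\pi(\eta)\,d\eta,\qquad\text{where }\pi(\eta)=\inf\{s':y(s')\ge\eta\}.
\]

Consider a type assigned to $A$, with $s=x^A$. The part of the integral where $\pi(\eta)<s/L$ is at most $s\,y(s)/L\le2z/L$. For any other $\eta\le y(s)$, take $\sigma\le\pi(\eta)<2\sigma$. Then $\sigma\in(s/(2L),s]$. Applying~\eqref{eq:y} at a point of $(\pi(\eta),2\sigma)$ gives $\eta\le2h_A(\sigma)$, and $h_A(\sigma)=\bar h_A(\sigma)$ by (K3).

By (K2), the expected contribution of this $\eta$ over $x_A$ is at most $2R_A(\sigma)$. So these parts of the integral contribute in total at most
\[
2\int_0^\infty\max\{R_A(\sigma):2\bar h_A(\sigma)\ge\eta\}\,d\eta\ \le\ 4\sum_tt\,\bar h_A(\sigma_{A,t}),
\]
where an empty maximum is zero. To see the inequality, integrate along the other axis: at a height in $[t,2t)$, the region under the integrand has width at most $2\bar h_A(\sigma_{A,t})$. Averaging over $x_{-A}$ and summing over $A$ gives $4\,\KER$.

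\emph{Welfare.}
For a type with kernel $A$, let $S$ attain $z$ and take $\sigma\le x^A<2\sigma$. By~\eqref{eq:err}, $\sigma Y_A(S)\ge z/4\ge\Lambda\psi(S)/4$. With (K3), this gives $z\le4\sigma\bar h_A(\sigma)$. So the types with given $A$ and $\sigma$ contribute at most $4R_A(\sigma)\E[\bar h_A(\sigma)]$ to $\E[z]$.

For $t\le R_A(\sigma)<2t$ we have $\sigma\le\sigma_{A,t}$, so this contribution is at most $8t\,\E[\bar h_A(\sigma_{A,t})]$. For each $A$, at most $k\Delta^k\le L$ values of $\sigma$ occur. Lemma~\ref{lem:kernel} covers the remaining types.
\end{proof}

\section{Bounding \KER}\label{sec:extract}

\begin{proposition}\label{prop:extract}
$\KER\le O_k(\log L)\cdot(\PROF+W/L^2)$.
\end{proposition}

We first separate the quantiles. Define
\[
\Phi_{j,K}=\frac1K\sum_{|A|=j}\sum_tt\,g_{A,K}(\sigma_{A,t}).
\]
Integrating the quantile function gives $\E[\bar h_A(\sigma)]\le2\sum_{2\le K\le Q^4}g_{A,K}(\sigma)/K$. Hence
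\begin{equation}\label{eq:phi}
\KER\le2\sum_{j=0}^k\ \sum_{2\le K\le Q_j^4}\Phi_{j,K},
\end{equation}
a sum of $O_k(\log L)$ terms.

One obstacle remains. A buyer with a large link might be satisfied with a cheap offer that was meant for a lower type. We avoid this by moving to a quantile at which the links are stable.

\begin{lemma}\label{lem:stable}
If $K_0\le Q_j^4$ and $\Phi_{j,K_0}>W/L^2$, then there is $K\in[K_0,Q_j^8]$ with $\Phi_{j,K}\ge\Phi_{j,K_0}$ and $\Phi_{j,4K}\le2\Phi_{j,K}$.
\end{lemma}
\begin{proof}
The $t$ with $\sigma_{A,t}=\sigma$ sum to at most $2R_A(\sigma)$. Also $\sigma g_{A,K}(\sigma)\le\tau_A(x^A;K)$ whenever $\sigma\le x^A$, and these terms at least double with $\sigma$. Therefore
\[
\sum_tt\,g_{A,K}(\sigma_{A,t})\le2\sum_\sigma R_A(\sigma)g_{A,K}(\sigma)\le4\,\E\big[\tau_A(x^A;K)\,\ind\{x_A\text{ active}\}\big].
\]
Lemma~\ref{lem:mass}, applied with $\max\{K,Q\}$, now gives $\Phi_{j,K}\le2^{k+3}QW$ for all $1\le K\le Q^9$.

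Starting at $K_0$, multiply $K$ by four as long as this more than doubles $\Phi_{j,K}$. After $i$ steps we have $2^i<2^{k+3}QL^2\le Q^2/2$. So $K$ stays below $Q^8/4$, the bound on $\Phi_{j,K}$ keeps applying, and the process stops.
\end{proof}

\begin{lemma}\label{lem:menu}
If $2\le K\le Q_j^8$ and $\Phi_{j,4K}\le2\Phi_{j,K}$, then $\Phi_{j,K}\le O_k(\PROF+W/Q_j^4)$.
\end{lemma}
\begin{proof}
\emph{Step 1: choosing the offers.}
Associate with each pair $(A,t)$, $|A|=j$, the numbers $\sigma=\sigma_{A,t}$ and $y=g_{A,K}(\sigma)$, and the weight $ty$. The total weight is $K\Phi_{j,K}$. We discard pairs in three rounds, each of which keeps an $\Omega_k(1)$ fraction of the weight.
\begin{enumerate}
\item Keep the pairs with $y>0$ and $g_{A,4K}(\sigma)\le16y$. By hypothesis $\sum t\,g_{A,4K}(\sigma)\le8K\Phi_{j,K}$, so at least half of the weight remains.
\item For each $A$ and each integer $b$, among the pairs with $y\in[c^b,c^{b+1})$ keep the one with largest $t$. It has at least a $1/(2c)$ fraction of their weight. Then keep the better parity of $b$.
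\item Keep the best common size of the sets $I(A)$, and for each item set $I$ keep the best $A$ with $I(A)=I$. There are $O_k(1)$ such $A$, because at most $k2^k$ factors have their home inside $I$.
\end{enumerate}
Call the remaining triples $(A,\sigma,y)$ \emph{offers}. Since $t\le R_A(\sigma)$,
\begin{equation}\label{eq:offers}
\sum_{\text{offers}}\sigma y\,\Pr[x_A\text{ active},\ x^A\ge\sigma]\ge\Omega_k(K\Phi_{j,K}).
\end{equation}
Order the offers of each $A$ by $y$. From one to the next, $y$ grows by a factor of at least $c$, and $\sigma$ does not decrease.

\emph{Step 2: the menu.}
Make each item free independently with probability $1/2$. For each offer with no free item in $I(A)$, charge $\sigma y/2^{k+3}$ for any bundle $S$ of free items and items of $I(A)$ with $\psi(S)\le64\sigma y/\Lambda$. This is a kernel pricing. Every bundle on it has price at least
\begin{equation}\label{eq:markup}
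\Lambda\psi(S)/2^{k+9}\ge2^k\lambda_k\psi(S).
\end{equation}
In particular, at least half of every payment is profit.

Write $s=x^A$. An offer $(A,\sigma,y)$ \emph{succeeds} if the following hold.
\begin{enumerate}
\item[(a)] $x_A$ is active, $s\ge\sigma$, and $sy\ge\tau_A/Q^5$.
\item[(b)] $y\le h_A(\sigma)\le16y$, inequality~\eqref{eq:rest} holds, and the preceding offer $(A,\sigma',y')$, if there is one, has $h_A(\sigma')\le16y'$.
\item[(c)] The offer is on the menu and permits a bundle $S\subseteq B$ with $Y_A(S)\ge y/2^{k+2}$.
\end{enumerate}
Given $x_A$ satisfying (a), condition (b) has probability at least $1/K-2/(4K)-2^k/Q^{10}\ge1/(4K)$.

Given $x$ satisfying (b), take a bundle and a clause that attain $h_A(\sigma)$. This bundle costs at most $4\sigma h_A(\sigma)/\Lambda\le64\sigma y/\Lambda$. Say that one of the activities contributing to its link value \emph{survives} if $T_e\subseteq B$, no item of $I(A)$ is free, and all other items of $T_e$ are free. Each survives with probability at least $\frac34\cdot2^{-k}$. The surviving share of the value lies in $[0,1]$ and has mean at least $2^{-k-1}$. So it is at least $2^{-k-2}$ with probability at least $2^{-k-2}$, and then (c) holds.

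\emph{Step 3: the buyer's choice.}
Suppose $(A,\sigma,y)$ succeeds. By (c), accepting it yields utility at least $sy/2^{k+3}$. By~\eqref{eq:split}, \eqref{eq:rest}, \eqref{eq:markup} and (a), the utility from any bundle $S$ on the menu is at most
\[
sY_A(S)+2^k\tau_A/Q^9<sY_A(S)+sy/2^{k+4}.
\]
A bundle offered for another set $A'$ misses an item of $I(A)$, since $I(A')$ is a different set of the same size and no item of $I(A)$ is free. Such a bundle has $Y_A(S)=0$. A bundle from an earlier offer of $A$ costs at most $64\sigma'y'/\Lambda$. By~\eqref{eq:V} and (b), it has
\[
Y_A(S)\le\max\{16y',h_A(\sigma')\}\le16y/c\le y/2^{k+4}.
\]
In both cases the utility is less than $sy/2^{k+3}$. So the buyer accepts this offer or a later offer of $A$.

It follows that all successful offers belong to the same $A$. Their prices grow geometrically, so the buyer pays at least half of their sum. Some choice of the free set does as well as the average, and hence
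\[
\PROF\ge\Omega_k(1/K)\sum_{\text{offers}}\sigma y\,\Pr[\text{(a) holds}].
\]
It remains to remove the last requirement in (a). For a fixed active $x_A$, the offers with $\sigma\le s$ and $sy<\tau_A/Q^5$ have $\sum\sigma y\le2\tau_A/Q^5$. By Lemma~\ref{lem:mass}, their total contribution to~\eqref{eq:offers} is at most $2^{k+2}W/Q^4$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:extract}]
By Lemmas~\ref{lem:stable} and~\ref{lem:menu}, every term of~\eqref{eq:phi} is $O_k(\PROF+W/L^2)$.
\end{proof}

\section{From One Buyer to Many}\label{sec:many}

We first eliminate $W$ from the single-buyer bounds.

\begin{proposition}\label{prop:single}
There is $\alpha=O_k(\log L)$, independent of $\psi$ and $B$, such that every marked-up menu has revenue at most $\alpha\cdot\PROF$.
\end{proposition}
\begin{proof}
Price the items at $2\psi$, and let $S\subseteq B$ be the bundle purchased. Then $\E[\psi(S)]\le\PROF$. Let $S_0$ attain $V_{\lambda_0}(v)$. The buyer could purchase $S_0\cap B$, and each activity is available with probability at least $3/4$. Therefore
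\[
\E[v(S)]\ge(3/4-2/\lambda_0)W\ge W/2 .
\]
By~\eqref{eq:V}, $v(S)\le\Lambda\psi(S)+z$. So $W\le2\E[z]+2\Lambda\cdot\PROF$.

Substituting Propositions~\ref{prop:upper} and~\ref{prop:extract} gives
\[
W\le O_k(L\log L)\cdot\PROF+O_k(\log L/L)\cdot W.
\]
Since $L$ is large, $W\le O_k(L\log L)\cdot\PROF$. The same two propositions now bound the revenue of a marked-up menu by $O_k(\log L)\cdot\PROF$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Enlarge $\alpha$ so that $\alpha\ge32k\Lambda$. Take any Bayesian incentive compatible, interim individually rational mechanism. Let $\rho_b$ be buyer $b$'s expected payment, and let $q_b\in[0,1]^M$ list the probabilities with which she receives the items. Then $\sum_bq_b\le1$ coordinatewise.

Her interim allocations and payments form a menu. Given a cost vector $\psi$, delete the options with $p<4\Lambda\psi(X)$. The result is marked up. Types whose option remains can keep it, and the others pay a nonnegative amount. So its revenue is at least $\rho_b-4\Lambda\,\psi\cdot q_b$. By Proposition~\ref{prop:single}, for every admissible $B$ and every $\psi\ge0$,
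\begin{equation}\label{eq:lag}
\PROF\ge\rho_b/\alpha-\psi\cdot q_b/(8k).
\end{equation}

We choose a random simple menu for each buyer in turn, maintaining that buyer $b$ purchases item $i$ with probability at most $q_{bi}/(8k)+1/(8kn)$. These bounds sum to at most $1/(4k)$. So the set $B$ left for the next buyer $b$ is admissible, and it is independent of her type.

Let $\mathcal C$ be the closed convex hull of the pairs (expected revenue, vector of purchase probabilities) obtained from simple menus restricted to $B$. It is compact. We claim that it contains a pair $(\rho,q)$ with $\rho\ge\rho_b/\alpha$ and $q\le q_b/(8k)$. If not, strict separation gives $\gamma\ge0$ and $\psi\ge0$ with
\[
\max_{(\rho,q)\in\mathcal C}(\gamma\rho-\psi\cdot q)<\gamma\rho_b/\alpha-\psi\cdot q_b/(8k).
\]
The empty menu shows that $\gamma>0$. Dividing by $\gamma$ contradicts~\eqref{eq:lag}.

Approximate this pair by a finite mixture of simple menus, using the empty menu if $\rho_b\le0$. We obtain revenue at least $\rho_b/(2\alpha)$ within the required purchase probabilities. The total revenue is at least $\sum_b\rho_b/(2\alpha)$. All menus are drawn independently of the types, so some fixed choice of them earns at least as much.
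\end{proof}

\paragraph{Arbitrary Dependence on Item Types.}
Suppose that each factor also has a private \emph{taste} $\omega_f\in\{1,\dots,N\}$. The pairs $(x_f,\omega_f)$ are independent across factors, and each $w_e^\ell$ is an arbitrary nonnegative function of $(\omega_f)_{f\in F_e}$. With one factor for each item and $x\equiv1$, this describes maxima of positive hypergraphs of rank $k$ in which each weight depends arbitrarily on the types of its own items. These are the MPH-$k$ valuations over independent items.

\begin{theorem}\label{thm:tastes}
With $N$ tastes per factor, $\REV\le O_k\big(N^k\log(2+N\Delta)\big)\cdot\SEQ$.
\end{theorem}
\begin{proof}
Require also $L\ge N^k$. Index $Y_A,\tau_A,h_A,g_{A,K},R_A$ and $\sigma_{A,t}$ by the pair $(A,\omega_A)$. Whenever $x_A$ is fixed, fix $\omega_A$ too, and let $R_{A,\omega_A}$ count only types with these tastes. Sum over such pairs in $\KER$ and $\Phi_{j,K}$.

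Once $\omega_A$ is fixed, the link depends only on the factors outside $A$. Likewise $v^{-G}$ does not depend on the factors in $G$. Each type has just one $\omega_A$ for each $A$, so the counts from Lemma~\ref{lem:few} are unchanged. Thus Section~\ref{sec:upper} and Lemma~\ref{lem:stable} apply as written.

The only additional loss is in the third round of Step 1 of Lemma~\ref{lem:menu}. There we keep one pair $(A,\omega_A)$ for each item set, at the cost of a further factor $N^k$. Since $N^k/Q^4\le1/L^2$, Proposition~\ref{prop:extract} becomes
$\KER\le O_k(\log L)(N^k\,\PROF+W/L^2)$. The two proofs above then go through with $\alpha=O_k(N^k\log L)$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

We show that Theorem~\ref{thm:main} is tight in $\Delta$. Consider one buyer and two items, with
\[
v(\{1\})=x_1,\qquad v(\{2\})=0,\qquad v(\{1,2\})=x_1+x_1x_2 .
\]
This valuation has order two. In the language of~\cite{CDGM}, $x_2$ is the proportion by which the second item boosts the first.

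\begin{theorem}\label{thm:lower}
For every integer $d\ge1$ there are independent $x_1,x_2$, each taking at most $4^d$ values in $[1,2^{d4^d}]$, such that $\REV\ge d/8$, while every menu with $C$ nonempty options earns at most $6C$. In particular, deterministic mechanisms lose a factor $\Omega(\log\Delta)$, which here is $\Omega(\log N)$ and $\Omega(\log\log H)$.
\end{theorem}
\begin{proof}
Let $x_2=2^a$ with probability proportional to $2^{-a}$, for $1\le a\le d$. Let $x_1=2^{db}$ with probability proportional to $2^{-db}$, for $0\le b<4^d$. The index $i=db+a$ determines the type and ranges over $1,\dots,d4^d$. Type $i$ has $x_1x_2=2^i$, and its probability is between $2^{-i}$ and $2^{1-i}$.

Type $i$ values the grand bundle at most at $\frac32\cdot2^i$. An option of price $p>0$ is therefore bought with probability at most $6/p$, and earns at most $6$. A deterministic mechanism has at most three nonempty options.

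For the lower bound on $\REV$, let $\delta=4^{-d-1}$ and $\theta_a=2^{-a}$. Option $i=db+a$ has price $2^i\delta/2$. It delivers item~1 with probability $(1+\theta_a)/2$, and both items with probability $b\delta+(1-\theta_a^2)/4$. The second probability is at most $1/2$, so this is a valid lottery. The value of option $i'=db'+a'$ to type $i$ is
\[
2^i\left(b'\delta+\frac{(1+\theta_a)^2}{4}-\frac{(\theta_a-\theta_{a'})^2}{4}\right).
\]
Let $i'<i$, so that $b'\le b$. If $a'=a$, then $b'<b$. Otherwise $(\theta_a-\theta_{a'})^2/4\ge\delta$. In both cases, type $i$ values option $i'$ at least $2^i\delta$ less than option $i$. She therefore strictly prefers option $i$ to every cheaper option, and also to buying nothing. So she pays at least $2^i\delta/2$, and the revenue is at least $d4^d\cdot\delta/2=d/8$.
\end{proof}

Some polynomial dependence on $N$ is necessary in Theorem~\ref{thm:tastes}. Hart and Nisan~\cite{HN} construct two-good additive instances with $N$ types in which the optimal revenue is $\Omega(N^{1/7})$ times the bundling revenue. Let the taste of an item $0$ be such a type, and place its two values on the hyperedges $\{0,1\}$ and $\{0,2\}$. Giving away item $0$ recovers the original optimal revenue. A deterministic mechanism has at most seven nonempty options, each of which earns at most the bundling revenue.

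\appendix
\section{Missing Proof From Section~\ref{sec:upper}}\label{app:entropy}

\begin{proof}[Proof of Lemma~\ref{lem:entropy}]
We may assume $\Pr[\mathcal E]>0$, and then $q>0$. Let $D$ be the law of $x$, and let $P$ be $D$ conditioned on $\mathcal E$. Order the coordinates. Let $\kappa_f$ be the expected Kullback--Leibler divergence from $D_f$ of the $P$-law of $x_f$ given all earlier coordinates. By the chain rule,
\[
\sum_f\kappa_f=\mathrm{KL}(P\|D)=\ln(1/\Pr[\mathcal E]).
\]
By convexity, conditioning on fewer of the earlier coordinates can only decrease $\kappa_f$. So for fixed $G$, the divergence between the two laws of $x_{-G}$ is at most $\sum_{f\notin G}\kappa_f$. Averaging over $G$, the divergence between the two laws of $(G,x_{-G})$ is at most $(1-\varepsilon)\ln(1/\Pr[\mathcal E])$.

The event $\mathcal F$ has probability at least $1-\varepsilon/2$ under the first law and probability $q$ under the second. By data processing, the same divergence is at least $(1-\varepsilon/2)\ln(1/q)-\ln2$. Hence
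\[
\Pr[\mathcal E]\le\big(2q^{1-\varepsilon/2}\big)^{1/(1-\varepsilon)}\le4q^{1+\varepsilon/2}.\qedhere
\]
\end{proof}

\end{document}
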